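\documentclass[reqno,12pt,centertags]{article}
\usepackage{amsmath,amssymb}
\usepackage[bookmarks]{hyperref}

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\z}{\mathbf{z}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{Minimal Problems of Korkin--Zolotarev Kind\\
for General Weights, Exponents and Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We find the asymptotics of the monic polynomials of least $L^p$ norm, and of
their norms, for every $0<p\le\infty$ and every weight of Szeg\H{o} class
(upper semicontinuous if $p=\infty$). The set may be any real Parreau--Widom
set with the Direct Cauchy Theorem, in particular any finite union of
intervals. A singular part and a Blaschke sequence of exterior masses are
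allowed. Without the Direct Cauchy Theorem the formulas remain true for almost
every limiting character. For $p=1$ and Lebesgue measure we also give the
exact minimum, for every degree and every compact set of positive length.
\end{abstract}

\S 1. How small a polynomial $P(x)=x^n+\cdots$ can be on a real compact set
$E$ depends on the norm by which it is measured. For the integral of $|P|$
over $[-1,1]$ the least value is $2^{1-n}$, as Korkin and Zolotarev showed
\cite{KZ}. Akhiezer \cite{Akh} replaced the interval by two intervals and
expressed the minimal polynomials by theta functions. He evaluated the minimum
for special positions of the intervals, and asymptotically along special
sequences of degrees. He also drew attention to the asymptotic problem for a
general weight, and to Bernstein's conjecture that the integral and the uniform
minimum have the limiting ratio $2$.

On sets with gaps the asymptotic problem has since been solved for two norms.
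For the quadratic norm this is the work of Widom \cite{W1} and, on homogeneous
sets, of Peherstorfer and Yuditskii \cite{PY}. For the uniform norm see
\cite{W1,Pe2,CSZ1}; the most general sets, without a weight, are those of
Christiansen, Simon, Yuditskii and Zinchenko \cite{CSYZ}, and isolated points
are studied in \cite{DZ}. For the other $L^p$ norms there are asymptotic
formulas on a closed curve \cite{Kal,BEZ}, and on one interval for $p\ge1$
under conditions stronger than Szeg\H{o}'s (Bernstein; Lubinsky and Saff
\cite{LS}; Kro\'o and Peherstorfer \cite{KP1,KP2}).

For general $p$ on sets with gaps, the best result known to us is that of
Alpan and Zinchenko \cite{AZ3}. In the notation and under the hypotheses of
\S~2, they bound the least norm $t_n$ by
\begin{equation}\label{AZ}
 1\le\liminf_{n\to\infty}\frac{t_n}{AC^n}\le
 \limsup_{n\to\infty}\frac{t_n}{AC^n}\le 2\exp\sum_j g(c_j).
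\end{equation}
Here $C$ is the capacity of $E$, the constant $A$ depends on the weight and the
exterior masses, and $g(c_j)$ are the critical values of the Green function.

Our aim is to replace these bounds by the asymptotic equality
\begin{equation}\label{main}
 t_n\sim\frac{\kappa_pAC^n}{M_p(\alpha_n)},\qquad
 \kappa_p=\Big(\frac1\pi\int_0^\pi|2\cos t|^p\ud t\Big)^{1/p},\quad
 \kappa_\infty=2,
\end{equation}
in which $M_p(\alpha_n)$ is the value of an extremal problem for analytic
functions, and to describe the minimal polynomials both off $E$ and on $E$.
For $p\ne2,\infty$ and general weights this appears to be new already on two
intervals, and under Szeg\H{o}'s condition alone even on one.

The case $p<1$ is of particular interest, since neither orthogonality nor
convex duality is available there. Their place is taken by an inequality for
Jensen measures (\S\S~3, 4), which serves for all $p$ at once. The trial
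polynomials (\S\S~5, 6) are obtained by adapting the method of \cite{CSYZ}.
In \S~8 we return to Akhiezer's problem and Bernstein's conjecture.

\bigskip
\S 2. Let $E\subset\R$ be a compact set of capacity $C>0$, regular for the
Dirichlet problem, and let $\omega$ be its equilibrium measure. Let $g(z,y)$ be
the Green function of $\Omega=\overline{\mathbb C}\setminus E$, extended by
zero to $E$, and put
\[
 g(z)=g(z,\infty)=\int\log|z-x|\ud\omega(x)-\log C .
\]
On each bounded gap $(a_j,a_j')$ of $E$ the function $g$ is strictly concave
and has one critical point $c_j$. Let $X\subset\R\setminus E$ be at most
countable, possibly empty. We assume the Parreau--Widom and Blaschke conditions
\begin{equation}\label{PW}
 \sum_j g(c_j)<\infty,\qquad\sum_{x\in X}g(x)<\infty .
\end{equation}
Then $K=E\cup X$ is compact, and $X$ accumulates only on $E$.

Let the weight $w\ge0$ satisfy Szeg\H{o}'s condition $\log w\in L^1(\omega)$.
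For $0<p<\infty$ we put
\[
 \|P\|^p=\int|P|^pw^p\ud\omega+\int|P|^p\ud\sigma ,
\]
where $w\in L^p(\omega)$, and $\sigma$ is a finite positive measure on $K$,
singular with respect to $\omega$, which has an atom at each point of $X$. For
$p=\infty$ we put $\|P\|=\max_Kw|P|$, where $w$ is finite and upper
semicontinuous on $K$ and positive on $X$. The problem is:
\emph{describe, as $n\to\infty$, the least value $t_n$ of $\|P\|$ over the monic
polynomials of degree $n$, and the polynomials $T_n$ which attain it.}
We take the coefficients real, which does not change $t_n$. If $T_n$ is not
unique, any choice is allowed.

Let $\z:\D\to\Omega$ be the universal covering with $\z(0)=\infty$ and
$\lim_{\zeta\to0}\zeta\z(\zeta)>0$, and let $\Gamma$ be its group. The boundary
values of $\z$ carry the normalized Lebesgue measure $m$ of $\T$ to $\omega$.
The unimodular characters of $\Gamma$ form a compact metrizable group. If
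$f\not\equiv0$ and $f\circ\gamma=\alpha(\gamma)f$ for all $\gamma\in\Gamma$, we
write $[f]=\alpha$ and regard $|f|$ also as a function on $\Omega$. When such
functions converge locally uniformly to a nonzero limit, so do their
characters.

For $y\in\Omega$ let $B_y$ be the Blaschke product with
$|B_y|=e^{-g(\z,y)}$. We normalize by $B_y(0)>0$ for $y\neq\infty$, and
$B=B_\infty$ by $(\z B)(0)=C$. For $y\in E$ we set $B_y=1$. By \eqref{PW} the
products
\[
 B_X=\prod_{x\in X}B_x,\qquad\Delta_N=\prod_{j>N}B_{c_j}\quad(N=0,1,\dots)
\]
converge. If $\log v\in L^1(\omega)$, then $S_v$ denotes the outer function
with $|S_v|=v\circ\z$ on $\T$ and $S_v(0)>0$; it has a character.

Let $H^p(\alpha)$ consist of the functions of the Hardy space $H^p(\D)$ with
character $\alpha$, together with zero, and put
\begin{align*}
 M_p(\alpha)&=\max\{|f(0)|:\ f\in H^p(\alpha),\ \|f\|_p\le1\},\\
 \check M_p(\alpha)&=\sup_N\,\Delta_N(0)\,M_p(\alpha/[\Delta_N]).
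\end{align*}
The maximum is attained, by normal families. A maximizer with $f(0)>0$ is
called \emph{extremal}. Clearly $\check M_p\le M_p\le 1$, and
$\check M_p=M_p$ if there are finitely many gaps.\footnote{This pair of
quantities, and their coincidence almost everywhere, are modelled on the two
Hardy spaces used for $p=2$ by Volberg and Yuditskii \cite{VY}.}

We use the following known facts about Parreau--Widom sets.

(a) $M_\infty(\alpha)>0$ for every $\alpha$ (Widom \cite{W2}), and the
extremal function for $M_\infty(\alpha)$ is unique (\cite{VY},
\cite[Theorem~2.1]{CSYZ}).

(b) The Direct Cauchy Theorem (DCT) holds in $\Omega$ if and only if
$M_\infty$ is continuous (Hayashi and Hasumi \cite{Has}; see
\cite[Theorem~1.2]{CSYZ}). This may be taken as the definition of DCT. It
holds for finite unions of intervals and for all sets which are homogeneous in
Carleson's sense \cite{SY}.

(c) $\Gamma$ has a measurable fundamental set on $\T$, which $\z$ identifies
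with the two banks of $E$, the banks being exchanged by $\zeta\mapsto\bar\zeta$
(Pommerenke \cite{Po2}; see \cite{SY}). Hence a measurable function on $\T$
which is invariant under $\Gamma$ and under conjugation has the form
$v\circ\z$ almost everywhere.

Finally, put
\[
 A=\frac{S_w(0)}{B_X(0)}=\exp\Big\{\int\log w\ud\omega+\sum_{x\in X}g(x)\Big\},
 \qquad\alpha_n=\frac{[B]^n[S_w]}{[B_X]},
\]
\[
 \tau_n=\frac{\kappa_pAC^n}{t_n},\qquad
 F_n=\frac{\kappa_p}{t_n}\,T_n(\z)B^nS_w .
\]
Our result, valid for every $0<p\le\infty$, has three parts.

\medskip
I. \emph{If $n\to\infty$ along a sequence for which $\alpha_n\to\alpha$, then}
\begin{equation}\label{sandwich}
 \check M_p(\alpha)\le\liminf\tau_n\le\limsup\tau_n\le M_p(\alpha).
\end{equation}

II. \emph{Suppose moreover that $\check M_p(\alpha)=M_p(\alpha)$. The $F_n$ form
a normal family, and each of their limits along this sequence has the form
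$F=B_Xf$ with $f$ extremal for $M_p(\alpha)$. Along a subsequence for which
$F_n\to F$,}
\begin{equation}\label{bdry}
 w(\z)\Big\{\frac{\kappa_p}{t_n}T_n(\z)-2\Re\frac{F}{B^nS_w}\Big\}\to0
 \quad\text{on }\T .
\end{equation}
\emph{For $p<\infty$ the convergence is in $L^p(m)$, and
$\int|T_n|^p\ud\sigma=o(t_n^p)$. For $p=\infty$ it is in measure.}

\medskip
III. \emph{We have $\check M_p(\alpha)=M_p(\alpha)$ for almost every $\alpha$
with respect to Haar measure. Under DCT this holds for every $\alpha$, the
function $M_p$ is continuous, and \eqref{main} holds as $n\to\infty$ through all
integers. If in addition $p>1$, the extremal function $f_\alpha$ is unique,
$F_n-B_Xf_{\alpha_n}\to0$ locally uniformly, and \eqref{bdry} holds through all
integers with $B_Xf_{\alpha_n}$ in place of $F$.}

\medskip
For $p\le1$ we keep the subsequences, since the minimal polynomial need not be
unique; for $p=1$ this happens in the third case of \cite[\S~5]{Akh}. At a
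character with $\check M_p(\alpha)<M_p(\alpha)$ we claim only
\eqref{sandwich}.

\bigskip
\S 3. We begin with the inequality from which $\kappa_p$ arises. Let $\nu$ be a
probability measure on
\[
 \Sigma=\{(\xi,\theta)\in\mathbb C\times\T:\ \xi=\theta\bar\xi\,\}
\]
with $\int\log^+|\xi|\ud\nu<\infty$. Suppose that, for some
$\xi_0\in\mathbb C$ and all polynomials $Y$ in two variables,
\begin{equation}\label{jensen}
 \log|Y(\xi_0,0)|\le\int\log|Y(\xi,\theta)|\ud\nu .
\end{equation}
\emph{Then for every $0<p\le\infty$}
\begin{equation}\label{basic}
 \|\xi\|_{L^p(\nu)}\ge\kappa_p|\xi_0| .
\end{equation}
\emph{If equality holds for one $p$, then $\xi=\xi_0+\bar\xi_0\theta$ almost
everywhere with respect to $\nu$.}

For the proof we use the Green function of the complement of $[-1,1]$,
\begin{equation}\label{G}
 G(q)=\log\big|q+\sqrt{q^2-1}\big|=\frac1\pi\int_0^\pi\log|2q-2\cos t|\ud t .
\end{equation}
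A point of $\Sigma$ has the form $\xi=xe^{\ii\psi}$, $\theta=e^{2\ii\psi}$ with
$x$ real. For $a=\rho e^{\ii t}$ we then have
$|\xi-a-\bar a\theta|=|x-2\rho\cos(t-\psi)|$. We take
$Y=\xi-a-\bar a\theta$ in \eqref{jensen}, average over $t$, and subtract
$\log\rho$. This gives
\begin{equation}\label{level}
 \int G\Big(\frac{|\xi|}{2\rho}\Big)\ud\nu\ge\log^+\frac{|\xi_0|}{\rho}
 \qquad(\rho>0).
\end{equation}
Letting $\rho\uparrow|\xi_0|$ proves \eqref{basic} for $p=\infty$. For
$p<\infty$ we multiply \eqref{level} by $p^2\rho^{p-1}$ and integrate over
$\rho$.\footnote{The idea of reaching all $p>0$ by superposing logarithmic means
is familiar from Arestov's work \cite{Ar}.} By homogeneity the result is
$k_p\int|\xi|^p\ud\nu\ge|\xi_0|^p$, where $0<k_p<\infty$ depends only on $p$.
If $\theta$ is uniformly distributed, $\xi=1+\theta$ and $\xi_0=1$, then each of
the polynomials used gives equality in \eqref{jensen}. Hence
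$k_p=\kappa_p^{-p}$, and \eqref{basic} follows.

Suppose that equality holds in \eqref{basic}. Then $|\xi|\le2|\xi_0|$ almost
everywhere. This is clear for $p=\infty$; for $p<\infty$ it follows because
\eqref{level} must be an equality for almost every $\rho>|\xi_0|$. The case
$\xi_0=0$ is thus settled. Otherwise the substitution
$(\xi,\theta)\mapsto(\xi/\xi_0,\theta\bar\xi_0/\xi_0)$ reduces us to $\xi_0=1$.

Since $\nu$ has compact support, we may apply \eqref{jensen} to
$1+\varepsilon Y$ and let the complex number $\varepsilon$ tend to zero. We
obtain $\int Y\ud\nu=Y(1,0)$ for all $Y$. In particular $\theta$ is uniformly
distributed. The roots $\lambda_\pm$ of $\lambda^2-\xi\lambda+\theta$ lie on
$\T$, because $|x|\le2$. For $k\ge1$ the sum $\lambda_+^k+\lambda_-^k$ is a
polynomial in $(\xi,\theta)$ with the value $1$ at $(1,0)$. Comparing Fourier
coefficients, we find
\[
 \int(\delta_{\lambda_+}+\delta_{\lambda_-})\ud\nu=m+\delta_1 .
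\]
So the mean number of roots equal to $1$ is one. Both roots can equal $1$ only
on the null set $\theta=1$. Hence almost everywhere one root equals $1$, that
is, $\xi=1+\theta$.

\medskip
R~e~m~a~r~k. Let $E\subset\R$ be any compact set of positive capacity and $P$ a
real monic polynomial of degree $n\ge1$. The distribution of
$(P(\z)B^n,B^{2n})$ on $\T$ satisfies \eqref{jensen} with $\xi_0=C^n$, by
Jensen's inequality. Therefore
\[
 \|P\|_{L^p(\omega)}\ge\kappa_pC^n\qquad(0<p\le\infty).
\]
For $p=\infty$ this is Schiefermayr's inequality \cite{Sch}. For $p=2$ it was
proved in \cite{AZ1}, where other exponents were left as an open problem; see
\cite{AZ2} for polynomial preimages of an interval.

\bigskip
\S 4. In the presence of a weight the inequality of \S~3 survives in the limit.
Let $0<p\le\infty$, and let $u$ be a unimodular measurable function on $\T$.
Let $n\to\infty$ along some sequence, let $\varphi_n$ be bounded in $H^p$ and
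converge locally uniformly to $\varphi$, and suppose that
\begin{equation}\label{real}
 \varphi_n=uB^{2n}\bar\varphi_n\quad\text{a.e. on }\T .
\end{equation}
\emph{Then}
\begin{equation}\label{liminf}
 \liminf\|\varphi_n\|_p\ge\kappa_p\|\varphi\|_p .
\end{equation}
\emph{Suppose further that $\|\varphi_n\|_p\le\kappa_p\|\varphi\|_p$ for all $n$
and, if $p=\infty$, that $\varphi$ is inner. Then}
\begin{equation}\label{stable}
 \varphi_n-\varphi-uB^{2n}\bar\varphi\to0
\end{equation}
\emph{in measure, and in $L^p(m)$ if $p<\infty$.}

It suffices to prove these claims for a subsequence of any given subsequence.
Put $Z_n=(\varphi_n,B^{2n}):\T\to\mathbb C\times\T$. These maps are bounded in
$L^p$, so the fundamental theorem on Young measures \cite{Ball} applies. It
gives a subsequence and probability measures $\nu_\zeta$ on
$\mathbb C\times\T$ such that
\begin{equation}\label{young}
 \int V(\zeta,Z_n(\zeta))\ud m\to\iint V(\zeta,\xi,\theta)\ud\nu_\zeta\ud m
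\end{equation}
whenever $V$ is measurable in $\zeta$ and continuous in $(\xi,\theta)$, and the
integrands on the left are uniformly integrable. By \eqref{real}, $\nu_\zeta$ is
carried by the set $\xi=u(\zeta)\theta\bar\xi$. Truncation gives
\begin{equation}\label{fatou}
 \iint|\xi|^p\ud\nu_\zeta\ud m\le\liminf\|\varphi_n\|_p^p
\end{equation}
for $p<\infty$, and $|\xi|\le\liminf\|\varphi_n\|_\infty$ almost everywhere for
$p=\infty$.

Let $V=\max(\log|Y|,-k)$, with $Y$ a polynomial and $k$ a positive integer. The
function $Y(\varphi_n,B^{2n})$ lies in some Hardy space. Hence, if
$\Pi_{\zeta'}$ is the Poisson kernel of $\zeta'\in\D$,
\[
 V\big(\varphi_n(\zeta'),B(\zeta')^{2n}\big)\le\int V(Z_n)\,\Pi_{\zeta'}\ud m .
\]
The integrands are uniformly integrable, since $V$ grows logarithmically.
By \eqref{young},
\[
 V(\varphi(\zeta'),0)\le\int\Big(\int V\ud\nu_\zeta\Big)\Pi_{\zeta'}(\zeta)\ud m(\zeta).
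\]
Passing to radial limits, we get $V(\varphi(\zeta),0)\le\int V\ud\nu_\zeta$ for
almost every $\zeta$. One exceptional set serves for all $k$ and all $Y$ with
coefficients in $\mathbb Q+\ii\mathbb Q$. By dominated convergence it then
serves for all $Y$. Letting $k\to\infty$, we see that $\nu_\zeta$ satisfies
\eqref{jensen} with $\xi_0=\varphi(\zeta)$.

For fixed $\zeta$ the rotation $\theta\mapsto u(\zeta)\theta$ preserves
\eqref{jensen} and moves $\nu_\zeta$ onto $\Sigma$. So \S~3 gives
$\|\xi\|_{L^p(\nu_\zeta)}\ge\kappa_p|\varphi(\zeta)|$ for almost every $\zeta$,
and \eqref{liminf} follows.

Under the further hypothesis this must be an equality for almost every $\zeta$.
Hence $\nu_\zeta$ is carried by the set
$\xi=\varphi(\zeta)+u(\zeta)\overline{\varphi(\zeta)}\theta$, and \eqref{young}
with $V=\min(1,|\xi-\varphi-u\bar\varphi\theta|)$ gives \eqref{stable} in
measure. If $p<\infty$, then $\|\varphi_n\|_p^p$ also converges to the left side
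of \eqref{fatou}. Subtracting \eqref{young} for $V=\min(|\xi|^p,k)$, we obtain
\[
 \int(|\varphi_n|^p-k)^+\ud m\to\iint(|\xi|^p-k)^+\ud\nu_\zeta\ud m ,
\]
and the right side tends to zero as $k\to\infty$. So the $|\varphi_n|^p$ are
uniformly integrable, and \eqref{stable} holds in $L^p(m)$.

We can now prove the last inequality in \eqref{sandwich}. The functions $F_n$
satisfy \eqref{real} with $u=S_w/\bar S_w$, and
\[
 \|F_n\|_p\le\kappa_p,\qquad[F_n]=\alpha_n[B_X],\qquad F_n(0)=\tau_nB_X(0).
\]
They form a normal family, and by \eqref{liminf} each limit $F$ has
$\|F\|_p\le1$. For $x\in X$ the numbers $|T_n(x)|/t_n$ are bounded and
$e^{-ng(x)}\to0$, so $F$ vanishes on $\z^{-1}(X)$. Consequently, along the
subsequence in question,
\begin{equation}\label{limitF}
 F=B_Xf,\qquad f\in H^p(\alpha),\qquad\|f\|_p\le1,\qquad
 \lim\tau_n=f(0)\le M_p(\alpha).
\end{equation}

\bigskip
\S 5. For the opposite estimate we need trial polynomials. Let $R$ be a
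polynomial which is positive on $\R$. For $n>\deg R$ let $Q_n$ be the monic
polynomial of degree $n$ which minimizes $\max_K|Q|/R$, let $s_n$ be the
minimum, and put
\[
 q_n=\frac{Q_n}{s_nR},\qquad h_n=\frac{2\,Q_n(\z)B^n}{s_nS_R}.
\]
Then $h_n\in H^\infty$, $|h_n|\le2$ and $h_n(0)>0$.

Let $\mathcal B$ be the set of the products $I=\prod_jB_{y_j}$ with
$y_j\in[a_j,a_j']$. Each factor depends continuously on $y_j$, and
$g(y_j)\le g(c_j)$. So by \eqref{PW} the set $\mathcal B$ is compact for
locally uniform convergence. We prove the following.\footnote{For $R=1$ and
$X=\emptyset$ the first assertion is due to \cite[Section~4]{CSYZ}. The weights
$1/R$ were used for upper bounds in \cite{CSZ2}, and the $L^p$ norm was
majorized by a weighted uniform norm in \cite{AZ3}.}

\emph{Every sequence of degrees tending to infinity has a subsequence along
which $h_n\to B_XI$ locally uniformly, with $I\in\mathcal B$. Along it}
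\begin{equation}\label{equi}
 \int|2q_n|^p\,v\ud\omega\to\kappa_p^p\int v\ud\omega
 \qquad(v\in L^1(\omega),\ 0<p<\infty).
\end{equation}

By Chebyshev's alternation theorem, $q_n$ takes the values $\pm1$ alternately at
some points $x_0<\dots<x_n$ of $K$. For $0<t<\pi$ the monic polynomial
$Q_n-s_nR\cos t$ therefore has one zero in each interval $(x_{k-1},x_k)$, and no
others. Let $\mu_n$ be the mean over $t$ of the counting measures of these
zeros. Any two of the zeros are separated by a point of $K$, and the extreme
zeros have points of $K$ beyond them. So for an open interval
$J\subset\R\setminus E$
\begin{equation}\label{count}
 \mu_n(J)\le\#(X\cap J)+1,
\end{equation}
and the term $1$ may be omitted if $J$ is a half-line.

By \eqref{G},
\[
 G(q_n(z))+\log|R(z)|=\log\frac2{s_n}+\int\log|z-y|\ud\mu_n(y).
\]
This function is continuous and subharmonic in $\mathbb C$ and equals $\log R$
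on $E$. After subtraction of $ng(z)$ it is harmonic at infinity. Its Riesz
decomposition in $\Omega$ reads
\begin{equation}\label{riesz}
 G(q_n)+\log|R|-ng=\log|S_R|-U_n,\qquad U_n(z)=\int g(z,y)\ud\mu_n(y).
\end{equation}
Equivalently,
\begin{equation}\label{logh}
 \log|h_n|=\log|2q_n|-G(q_n)-U_n .
\end{equation}

For $t>0$ the set $\{y\in\R:g(y)>t\}$ consists of two half-lines and of one
interval in each gap with $g(c_j)>t$. By \eqref{count} its $\mu_n$-measure is at
most
\[
 \mathcal N(t)=\#\{j:g(c_j)>t\}+\#\{x\in X:g(x)>t\},
\]
and $\mathcal N$ is integrable over $(0,\infty)$ by \eqref{PW}. Thus a
subsequence of the $\mu_n$ converges vaguely on $\R\setminus E$ to a measure
$\mu$. Moreover
\[
 \int_{\{g\le\delta\}}g\ud\mu_n\le\int_0^\delta\mathcal N(t)\ud t ,
\]
which is small with $\delta$, uniformly in $n$. All $\mu_n$ are carried by the
convex hull of $K$. For $y$ in this hull and fixed nonreal $z$, Harnack's
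inequality gives $g(z,y)\le\mathrm{const}\cdot g(y)$. Consequently
\[
 U_n(z)\to U(z)=\int g(z,y)\ud\mu(y)<\infty\qquad(z\notin\R).
\]
By \eqref{riesz}, $q_n(z)\to\infty$ at each nonreal $z$ with $R(z)\ne0$, and so
$\log|2q_n|-G(q_n)\to0$ there.

We pass to a further subsequence for which $h_n\to h$. By \eqref{logh},
$\log|h|=-U$ almost everywhere in $\Omega$, and hence everywhere, both sides
being subharmonic. So $\mu$ is the counting measure of the zeros $y$ of $|h|$ in
$\Omega$, and $h=\prod B_y$. Since $|q_n|\le1$ on $X$, the function $h$ vanishes
on $\z^{-1}(X)$. The bounds \eqref{count} pass to $\mu$. They show that, after
one zero is removed at each point of $X$, at most one zero remains in each
bounded gap and none outside the convex hull of $E$. This means that $h=B_XI$
with $I\in\mathcal B$.

Now $h$ is inner, $|h_n|\le2$, and \eqref{real} holds with $u=\bar S_R/S_R$. We
apply \eqref{stable} with $p=\infty$. Since $|h_n|=|2q_n(\z)|$ on $\T$, it gives
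\[
 |2q_n(\z)|-|1+u\bar h^2B^{2n}|\to0
\]
boundedly in measure. The powers $B^k$ tend to zero weak$^*$ in $L^\infty(m)$ as
$k\to\pm\infty$. Hence $\Phi(u\bar h^2B^{2n})\to\int\Phi\ud m$ weak$^*$ for every
trigonometric polynomial $\Phi$, and then for every continuous $\Phi$. The
choice $\Phi(\theta)=|1+\theta|^p$ proves \eqref{equi}.

\bigskip
\S 6. We next compare the products in $\mathcal B$ with other functions of the
same character. Under DCT they are known to be extremal for $M_\infty$
\cite{VY,CSYZ}; we need a form of this fact which does not use DCT.

The equations $g'(c_j)=0$ say that
\begin{equation}\label{crit}
 \int\frac{\mathrm d\omega(x)}{x-c_j}=0 .
\end{equation}
Put $D_N=\prod_{j\le N}B_{c_j}$ and let $\varphi\in H^1([D_N])$. Then
$\varphi/D_N$ is a meromorphic function on $\Omega$ with at most simple poles at
the points $c_j$, $j\le N$. After subtraction of its principal parts
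$r_j/(\z-c_j)$ it belongs to $H^1$. By \eqref{crit} its mean over $\T$ equals its
value at $0$, whence
\begin{equation}\label{cauchy}
 |\varphi(0)|\le D_N(0)\|\varphi\|_1 .
\end{equation}

Let $I=\prod B_{y_j}\in\mathcal B$. The function
$\prod_{j\le k}(x-y_j)/(x-c_j)$ is nonnegative on $E$. Its integral with respect
to $\omega$ is $1$, by partial fractions and \eqref{crit}. So the bounded
analytic functions
\begin{equation}\label{Ok}
 \prod_{j\le k}\frac{(\z-y_j)B_{c_j}}{(\z-c_j)B_{y_j}}
\end{equation}
have norm $1$ in $H^1$. Let $W$ be one of their limits as $k\to\infty$. Then
$\|W\|_1\le1$, $W(0)=\Delta_0(0)/I(0)$ and $[W]=[\Delta_0]/[I]$. Applying
\eqref{cauchy} to $\varphi=hW$, we conclude:
\emph{if $I\in\mathcal B$, $\|h\|_\infty\le1$ and $[h\Delta_N]=[I]$, then}
\begin{equation}\label{compare}
 |h(0)|\,\Delta_N(0)\le I(0).
\end{equation}

We turn to the first inequality in \eqref{sandwich}. We may assume that
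$\alpha_n\to\alpha$ and $\tau_n\to\tau$. For $R$ as in \S~5 put
\[
 \Lambda(R)=\Big\{\int(Rw)^p\ud\omega+(2/\kappa_p)^p\int R^p\ud\sigma\Big\}^{1/p},
\]
and $\Lambda(R)=\max_KRw$ if $p=\infty$. Along a subsequence
$h_n\to B_XI_R$ with $I_R\in\mathcal B$. By \eqref{equi} and the bound
$|q_n|\le1$ on $K$,
\[
 \limsup\frac{2\|Q_n\|}{s_n}\le\kappa_p\Lambda(R),\qquad\text{while}\qquad
 \frac{2C^n}{s_n}\to S_R(0)B_X(0)I_R(0).
\]
Since $t_n\le\|Q_n\|$ and $[h_n]=[B]^n/[S_R]$, we obtain
\begin{equation}\label{trial}
 \tau\ge\frac{S_{Rw}(0)I_R(0)}{\Lambda(R)},\qquad[S_{Rw}I_R]=\alpha .
\end{equation}

Suppose that for some function $v$ we can choose polynomials $R_l$, positive on
$\R$, such that
\begin{equation}\label{approx}
 \log(R_lw)\to\log v\ \text{ in }L^1(\omega),\qquad\limsup\Lambda(R_l)\le1 .
\end{equation}
Then $S_{R_lw}\to S_v$ locally uniformly. By \eqref{trial} and the compactness of
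$\mathcal B$ there is $I\in\mathcal B$ with
\begin{equation}\label{vI}
 \tau\ge S_v(0)I(0),\qquad[S_vI]=\alpha .
\end{equation}
In \eqref{approx} it is enough to find positive continuous functions $R_l$ on
$K$, since these are uniform limits of polynomials of the form
$P^2+\varepsilon$. We distinguish two cases.

\textit{First case:} $p=\infty$.

Take positive continuous functions $w_l$ decreasing to $w$ on $K$, and put
$R_l=1/w_l$. By monotone convergence \eqref{approx} holds with $v=1$. So
$[I]=\alpha$. We apply \eqref{compare} to the extremal function $h$ for
$M_\infty(\alpha/[\Delta_N])$ and take the supremum over $N$. This gives
\begin{equation}\label{infty}
 \tau\ge I(0)\ge\check M_\infty(\alpha).
\end{equation}

\textit{Second case:} $p<\infty$.

Fix $N$, and write an extremal function for $M_p(\alpha/[\Delta_N])$ as $hO$,
with $h$ inner, $O$ outer and $O(0)>0$. Both factors have characters, by the
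uniqueness of the factorization. According to (c) we may define $v$ by
\[
 v(\z(\zeta))=|O(\zeta)O(\bar\zeta)|^{1/2}\qquad(\zeta\in\T).
\]
Then $S_v(0)=O(0)$, and $\int v^p\ud\omega\le1$ by Schwarz's inequality. Also
$[S_v]=[O]$. Indeed, $\log|S_v|$ is the arithmetic mean of the harmonic function
$\log|O|$ on $\Omega$ and of its reflection in $\R$. The character is determined
by the fluxes through the circles in $\Omega$ with real centres, since these
generate the homology of $\Omega$, and reflection does not change these fluxes.

Put $\phi=v/w$ on a set of full $\omega$-measure and zero $\sigma$-measure, and
$\phi=0$ on the rest of $K$. By dominated convergence the functions
$\phi_l=\min(l,\max(\phi,1/l))$ satisfy \eqref{approx}. By Lusin's theorem each
$\phi_l$ is the limit, almost everywhere for $\omega+\sigma$, of continuous
functions with values in $[1/l,l]$. So \eqref{approx} can be met by continuous
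functions, and \eqref{vI} holds. In it $[I]=\alpha/[O]=[h\Delta_N]$, and
\eqref{compare} gives
\[
 \tau\ge O(0)\,|h(0)|\,\Delta_N(0)=\Delta_N(0)M_p(\alpha/[\Delta_N]).
\]
As $N$ was arbitrary, $\tau\ge\check M_p(\alpha)$. This completes the proof
of~I.

\bigskip
\S 7. Let now $\check M_p(\alpha)=M_p(\alpha)$. By I the function $f$ in
\eqref{limitF} has $f(0)=M_p(\alpha)$, which is positive by (a). So $f$ is
extremal and $\|F\|_p=\|f\|_p=1$. If $p=\infty$, the product $I$ in
\eqref{infty} is extremal too; by (a) it equals $f$, and so $F$ is inner.

We may therefore apply \eqref{stable} to $F_n$. Since
\[
 F_n-F-\frac{S_w}{\bar S_w}B^{2n}\bar F
 =B^nS_w\Big\{\frac{\kappa_p}{t_n}T_n(\z)-2\Re\frac{F}{B^nS_w}\Big\},
\]
this is \eqref{bdry}. For $p<\infty$ we have $\|F_n\|_p\to\kappa_p$ by
\eqref{liminf}, and so
\[
 t_n^{-p}\int|T_n|^p\ud\sigma=1-\kappa_p^{-p}\|F_n\|_p^p\to0 .
\]
This proves II.

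By normal families $M_p$ is upper semicontinuous, hence measurable. The
invariance of Haar measure gives
$\int\check M_p\ud\alpha\ge\Delta_N(0)\int M_p\ud\alpha$. Since
$\Delta_N(0)\to1$ and $\check M_p\le M_p$, the two functions agree almost
everywhere.

Multiplying extremal functions, we see that
\[
 M_p(\alpha)M_\infty(\beta)\le M_p(\alpha\beta)\le
 \frac{M_p(\alpha)}{M_\infty(\beta^{-1})}.
\]
Under DCT we have $M_\infty(\beta)\to1$ as $\beta\to1$. So $M_p$ is continuous,
and hence bounded away from zero. As $[\Delta_N]\to1$, it follows that
$\check M_p=M_p$ everywhere. By I and the compactness of the character group,
$\tau_n-M_p(\alpha_n)\to0$, which is \eqref{main}.

Let finally $p>1$, still under DCT. The extremal function $f_\alpha$ is unique,
by strict convexity if $p<\infty$ and by (a) if $p=\infty$. By compactness it
suffices to prove the remaining claims along sequences with $\alpha_n\to\alpha$.
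There II holds with $F=B_Xf_\alpha$. Uniqueness and the continuity of $M_p$ give
$f_{\alpha_n}\to f_\alpha$ locally uniformly. Put $r=p$ if $p<\infty$. If
$p=\infty$, put $r=2$ and recall that $f_\alpha$ is inner. Then
$f_{\alpha_n}\to f_\alpha$ weakly in $L^r(m)$ and
$\|f_{\alpha_n}\|_r\le1=\|f_\alpha\|_r$, so by uniform convexity the convergence
is strong. Thus $f_\alpha$ may be replaced by $f_{\alpha_n}$, and III is proved.

\medskip
R~e~m~a~r~k. \emph{If the powers of $[B]$ are dense in the character group, then
even without DCT the sequence $\tau_n$ has a limiting distribution, namely that
of $M_p$ under Haar measure.} Indeed, consider a weak limit of the empirical
distributions of the pairs $(\alpha_n,\tau_n)$. Its first marginal is Haar
measure, by Weyl's theorem. By I it is carried by the set
$\check M_p(\alpha)\le\tau\le M_p(\alpha)$, and so by III it is carried by the
graph of $M_p$.

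\bigskip
\S 8. It remains to return to the questions of \cite{Akh}. For the unweighted
integral no passage to the limit is needed. The definitions of $B$ and
$M_\infty$ make sense whenever $C>0$, and
\emph{for every compact $E\subset\R$ of positive length and every $n\ge0$}
\begin{equation}\label{exact}
 \min\int_E|x^n+\cdots|\ud x=4\,C^{n+1}M_\infty\big([B]^{-n-1}\big).
\end{equation}
The argument goes through Markov's $L$-problem, as does the treatment of
finitely many intervals by Akhiezer and Krein and by Peherstorfer
\cite{KN,Pe1}. For $n=0$ the formula is Pommerenke's theorem that $E$ has
analytic capacity $|E|/4$ \cite{Po1}. An analogous formula for entire
functions, under DCT, is due to Yuditskii \cite{Y}.

By the Hahn--Banach theorem the minimum equals the largest number $\ell$ for
which there is a real function $\phi$ with $|\phi|\le1$ and
\[
 \Phi(z)=\int_E\frac{\phi(x)\ud x}{z-x}=\frac{\ell}{z^{n+1}}+O(z^{-n-2}).
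\]
Here $|\Im\Phi|<\pi$. So $\Psi=\tanh(\Phi/4)$ is analytic in $\Omega$ and
satisfies
\begin{equation}\label{Psi}
 |\Psi|<1,\qquad\Psi(z)=\frac{\ell}{4z^{n+1}}+O(z^{-n-2}).
\end{equation}
Conversely, let $\Psi$ be analytic in $\Omega$ and satisfy \eqref{Psi} with
$\ell\ge0$. Averaging it with $\overline{\Psi(\bar z)}$, we may assume it real
on $\R\setminus E$. Put $\Phi=4\operatorname{artanh}\Psi$. In the upper
half-plane $\Im\Phi$ is the Poisson integral of a function $-\pi\phi$, where
$|\phi|\le1$ and $\phi=0$ off $E$. Since $\Phi(\infty)=0$, the function $\Phi$
has the above form. Finally, the functions \eqref{Psi} are exactly those with
$\Psi(\z)=B^{n+1}f$, where $f$ lies in the unit ball of $H^\infty([B]^{-n-1})$
and $\ell=4C^{n+1}f(0)$. This proves \eqref{exact}.

In particular the minimum never exceeds $4C^{n+1}$, and equals this number only
when $[B]^{n+1}=1$. That is the case in which Akhiezer evaluated it.

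On two intervals, $E=[-1,a]\cup[a',1]$, our formulas become explicit for
$1\le p\le\infty$. Let $c$ be the critical point, and let $\eta(y)$ be the
harmonic measure of $[a',1]$ at $y$. On $[a,a']$ it is an elliptic integral of
the first kind which increases from $0$ to $1$. The flux of $g(\cdot,y)$ through
a curve closely surrounding $[a',1]$ is $2\pi\eta(y)$. So the characters may be
identified with the real numbers modulo $1$ in such a way that $[B_y]=\eta(y)$.
For $y\in[a,a']$ and $\epsilon\in\{0,1\}$ put
\[
 W_y=\frac{(\z-y)B_c}{(\z-c)B_y},\qquad f=W_y^{1/p}B_y^{\,\epsilon}.
\]
The function $W_y$ is the one in \eqref{Ok}. It has no zeros, $\|W_y\|_1=1$,
and the flux of $\log|W_y|$ is $2\pi(\eta(y)-\eta(c))$. For
$\varphi\in H^p([f])$ we apply \eqref{cauchy} to
$\varphi W_y^{1-1/p}B_y^{1-\epsilon}$ and use H\"older's inequality. The result
is $|\varphi(0)|\le f(0)\|\varphi\|_p$. So $f$ is extremal, and
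\begin{equation}\label{two}
\begin{gathered}
 M_p(\alpha)=\exp\Big\{\frac{g(y)-g(c)}{p}-\epsilon g(y)\Big\},\\
 \text{where}\quad
 \alpha\equiv\frac{\eta(c)-\eta(y)}{p}+\epsilon\eta(y)\pmod 1 .
\end{gathered}
\end{equation}
The two values of $\epsilon$ give adjacent ranges of $\alpha$, of lengths $1/p$
and $1-1/p$, so every character occurs. Thus \eqref{main} and \eqref{two} give
$t_n$ asymptotically for every admissible weight. Likewise \eqref{exact} gives
Akhiezer's minimum for all degrees and all positions of the intervals:
\[
 \min\int_E|x^n+\cdots|\ud x=4\,C^{n+1}e^{-g(y_n)},
\]
where $y_n\in[a,a']$ is such that $\eta(y_n)+(n+1)\eta(\infty)$ is an integer.

Lastly, let $E$ be any set with DCT, and let $w$ be a bounded upper
semicontinuous weight on $E$ with $\log w\in L^1(\omega)$. Bernstein's two
quantities take the form
\[
 H_n=\pi\min\int|x^n+\cdots|\,w\ud\omega,\qquad
 L_n=\min\max_Ew\,|x^n+\cdots| .
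\]
Since $\kappa_1=4/\pi$, formula \eqref{main} gives
\[
 \frac{H_n}{L_n}=2\,\frac{M_\infty(\alpha_n)}{M_1(\alpha_n)}+o(1).
\]
On one interval the group $\Gamma$ is trivial, and
\emph{Bernstein's relation $H_n/L_n\to2$ holds for every such weight.}
On two intervals the quotient $M_\infty/M_1$ equals $1$ at the trivial
character. It is not constant: for $y\ne c$ the unique extremal function for
$M_2$ is not inner, whereas that for $M_\infty$ is, so that
$M_\infty<M_2\le M_1$ at the corresponding character. If $\eta(\infty)$ is
irrational, the $\alpha_n$ are dense, and hence
\emph{on such a pair of intervals $H_n/L_n$ has the upper limit $2$ but
converges for no such weight.}

\begin{thebibliography}{99}

\bibitem{Akh} N. Akhiezer, \emph{A generalization of a minimal problem of
Korkin--Zolotarev kind} (German), Comm. Kharkov Math. Soc. (1936); English
translation, arXiv:1401.5642.

\bibitem{AZ1} G. Alpan, M. Zinchenko, \emph{Sharp lower bounds for the Widom
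factors on the real line}, arXiv:1907.12492.

\bibitem{AZ2} G. Alpan, M. Zinchenko, \emph{On the Widom factors for $L_p$
extremal polynomials}, arXiv:2005.09114.

\bibitem{AZ3} G. Alpan, M. Zinchenko, \emph{A four-way Szeg\H{o} theorem for
$L^p$ extremal polynomials on subsets of $\R$}, arXiv:2608.17321.

\bibitem{Ar} V. V. Arestov, \emph{On integral inequalities for trigonometric
polynomials and their derivatives}, Math. USSR Izv. 18 (1982), 1--17.

\bibitem{Ball} J. M. Ball, \emph{A version of the fundamental theorem for Young
measures}, Lecture Notes in Phys. 344, Springer, 1989, 207--215.

\bibitem{BEZ} B. Buchecker, B. Eichinger, M. Zinchenko, \emph{Asymptotics of
$L^r$ extremal polynomials for $0<r\le\infty$ on $C^{1+}$ Jordan regions},
arXiv:2502.17616.

\bibitem{CSYZ} J. S. Christiansen, B. Simon, P. Yuditskii, M. Zinchenko,
\emph{Asymptotics of Chebyshev polynomials, II. DCT subsets of $\R$}, Duke
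Math. J. 168 (2019), 325--349; arXiv:1709.06707.

\bibitem{CSZ1} J. S. Christiansen, B. Simon, M. Zinchenko, \emph{Asymptotics of
Chebyshev polynomials, I. Subsets of $\R$}, Invent. Math. 208 (2017), 217--245.

\bibitem{CSZ2} J. S. Christiansen, B. Simon, M. Zinchenko, \emph{Bounds for
weighted Chebyshev and residual polynomials on subsets of $\R$}.

\bibitem{DZ} R. Dukes, M. Zinchenko, \emph{Widom factors for Chebyshev and
residual polynomials on semi-regular subsets of $\R$}, arXiv:2608.09884.

\bibitem{Has} M. Hasumi, \emph{Hardy Classes on Infinitely Connected Riemann
Surfaces}, Lecture Notes in Math. 1027, Springer, 1983.

\bibitem{Kal} V. A. Kaliaguine, \emph{On asymptotics of $L_p$ extremal
polynomials on a complex curve}, J. Approx. Theory 74 (1993), 226--236.

\bibitem{KZ} A. Korkine, G. Zolotareff, \emph{Sur un certain minimum}, Nouv.
Ann. Math. (2) 12 (1873), 337--355.

\bibitem{KN} M. G. Krein, A. A. Nudel'man, \emph{The Markov Moment Problem and
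Extremal Problems}, Amer. Math. Soc., 1977.

\bibitem{KP1} A. Kro\'o, F. Peherstorfer, \emph{Asymptotic representation of
$L_p$-minimal polynomials, $1<p<\infty$}, Constr. Approx. 25 (2007), 29--39.

\bibitem{KP2} A. Kro\'o, F. Peherstorfer, \emph{Asymptotic representation of
weighted $L_\infty$- and $L_1$-minimal polynomials}, Math. Proc. Cambridge
Philos. Soc. 144 (2008).

\bibitem{LS} D. S. Lubinsky, E. B. Saff, \emph{Strong asymptotics for $L_p$
extremal polynomials $(1<p\le\infty)$ associated with weights on $[-1,1]$},
Lecture Notes in Math. 1287, Springer, 1987, 83--104.

\bibitem{Pe1} F. Peherstorfer, \emph{Orthogonal polynomials in
$L^1$-approximation}, J. Approx. Theory 52 (1988), 241--268.

\bibitem{Pe2} F. Peherstorfer, \emph{Asymptotic representation of minimal
polynomials on several intervals}, arXiv:1001.0491.

\bibitem{PY} F. Peherstorfer, P. Yuditskii, \emph{Asymptotic behavior of
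polynomials orthonormal on a homogeneous set}, J. Anal. Math. 89 (2003),
113--154.

\bibitem{Po1} Ch. Pommerenke, \emph{\"Uber die analytische Kapazit\"at}, Arch.
Math. 11 (1960), 270--277.

\bibitem{Po2} Ch. Pommerenke, \emph{On the Green's function of Fuchsian
groups}, Ann. Acad. Sci. Fenn. Ser. A I Math. 2 (1976), 409--427.

\bibitem{Sch} K. Schiefermayr, \emph{A lower bound for the minimum deviation of
the Chebyshev polynomial on a compact real set}, East J. Approx. 14 (2008).

\bibitem{SY} M. Sodin, P. Yuditskii, \emph{Almost periodic Jacobi matrices with
homogeneous spectrum, infinite dimensional Jacobi inversion, and Hardy spaces of
character-automorphic functions}, J. Geom. Anal. 7 (1997), 387--435.

\bibitem{VY} A. Volberg, P. Yuditskii, \emph{Kotani--Last problem and Hardy
spaces on surfaces of Widom type}, Invent. Math. 197 (2014), 683--740.

\bibitem{W1} H. Widom, \emph{Extremal polynomials associated with a system of
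curves in the complex plane}, Adv. Math. 3 (1969), 127--232.

\bibitem{W2} H. Widom, \emph{$\mathcal H_p$ sections of vector bundles over
Riemann surfaces}, Ann. of Math. 94 (1971), 304--324.

\bibitem{Y} P. Yuditskii, \emph{On $L^1$ extremal problem for entire
functions}, arXiv:1204.4620.

\end{thebibliography}

\end{document}
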